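\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.2in]{geometry}

\def\lam{\lambda}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[Occupancy fractions without linear programming]{Independent Sets and Matchings: Occupancy Fractions without Linear Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Davies, Jenssen, Perkins, and Roberts: at every fugacity, disjoint unions of copies of $K_{d,d}$ are the unique $d$-regular graphs maximizing the occupancy fraction of the hard-core model, and likewise the edge occupancy fraction of the monomer-dimer model.

Both proofs examine the neighbors of a random vertex in a random order. For independent sets we split according to the first occupied neighbor. For matchings, adding one edge and symmetrizing gives a second-order difference inequality that is tight for $K_{d,d}$, and the theorem follows from the maximum principle. No linear program is solved, and the matching polynomial of $K_{d,d}$ is never computed.
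\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Independent Sets}

Throughout, graphs are finite and simple, $d\ge1$, and $\lam>0$. The \emph{hard-core model} on a graph $G$ at fugacity $\lam$ selects an independent set $I$ with probability proportional to $\lam^{|I|}$. Its normalizing constant is the independence polynomial $P_G(\lam)=\sum_I\lam^{|I|}$, and its \emph{occupancy fraction} is
\[
\alpha_G(\lam)=\frac{\mathbb E|I|}{|V(G)|}=\frac{\lam}{|V(G)|}\bigl(\log P_G(\lam)\bigr)'\,.
\]

By work of Kahn~\cite{Kahn}, Galvin and Tetali~\cite{GT}, and Zhao~\cite{Zhao}, the complete bipartite graph $K_{d,d}$ has the largest value of $P_G(\lam)^{1/|V(G)|}$ among $d$-regular graphs. Davies, Jenssen, Perkins, and Roberts proved that the comparison already holds for the logarithmic derivative.

\begin{theorem}[{\cite[Theorem 1]{DJPR}}]\label{thm:ind}
If $G$ is $d$-regular and $\lam>0$, then
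\[
\alpha_G(\lam)\le\alpha_{K_{d,d}}(\lam)=\frac{\lam(1+\lam)^{d-1}}{2(1+\lam)^d-1}\,,
\]
with equality if and only if every component of $G$ is $K_{d,d}$.
\end{theorem}

In Section~\ref{sec:ind} we obtain this from a geometric series.

\section{Matchings}

The \emph{monomer-dimer model}~\cite{HL} selects a matching $H$ of $G$ with probability proportional to $\lam^{|H|}$. Here the normalizing constant is the matching polynomial $M_G(\lam)=\sum_H\lam^{|H|}$, and the \emph{edge occupancy fraction} is
\[
\alpha^M_G(\lam)=\frac{\mathbb E|H|}{|E(G)|}=\frac{\lam}{|E(G)|}\bigl(\log M_G(\lam)\bigr)'\,.
\]

\begin{theorem}[{\cite[Theorem 3]{DJPR}}]\label{thm:match}
If $G$ is $d$-regular and $\lam>0$, then
\[
\alpha^M_G(\lam)\le\alpha^M_{K_{d,d}}(\lam)\,,
\]
with equality if and only if every component of $G$ is $K_{d,d}$.
\end{theorem}

Dividing by $\lam$ and integrating gives $M_G(\lam)^{1/|V(G)|}\le M_{K_{d,d}}(\lam)^{1/(2d)}$. This inequality is used in~\cite{DJPR} to settle the asymptotic upper matching conjecture of~\cite{FKLM}. Theorem~\ref{thm:match} is by far the harder of the two theorems, and its proof in Section~\ref{sec:match} is our main contribution.

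\section{Related work}

The original proofs in~\cite{DJPR} set up a linear program over distributions of local configurations and exhibit a dual solution. For Theorem~\ref{thm:ind}, a convexity argument suffices when $G$ is triangle-free~\cite{DJPR,DJPRavg}. Perkins later found a shorter proof for all graphs, published in Zhao's survey~\cite{ZhaoSurvey} and presented again by Davies and Kang~\cite[Theorem 6.1]{DK}. It considers the law of the number of occupied neighbors of a random vertex, bounds the ratios of consecutive probabilities, and optimizes subject to these bounds.

Our proof of Theorem~\ref{thm:ind} starts from the same two expressions for the occupancy fraction as these arguments, one at a vertex and one at its neighbors, but has no optimization step. Splitting a union of events according to the first that occurs is a standard device. The closest use of it that we know is by Chang, Fang, Gao, and Yang~\cite[Section 2]{CFGY}, who apply it to the link of a vertex in a hypergraph, together with Harris's inequality and a suitably chosen ordering. For graphs, a uniformly random ordering and a one-vertex estimate are enough.

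For Theorem~\ref{thm:match}, the only earlier proof we know is the original one. Its linear program has a three-parameter family of variables and $d$ equality constraints. The dual solution is defined by a recurrence, and its feasibility is verified through a Laguerre polynomial identity and two inductions. We keep one idea from that proof: count uncovered neighbors, and compare the counts seen from two adjacent positions in the graph. For us this comparison is the one-line inequality~\eqref{eq:sym}, which is the symmetrization familiar from Chebyshev's sum inequality. Our other tools are also classical: the edge addition behind the usual recursion for $M_G$~\cite{HL}, and the discrete maximum principle. The new point is that, for the probabilities $a_k$ defined below, these tools give a closed system of three-term inequalities.

\section{The Method}\label{sec:method}

Let $G$ be $d$-regular. Independently of the random independent set or matching, choose a vertex $v$ uniformly, and list its neighbors as $u_1,\dots,u_d$ in uniformly random order. By regularity, each $u_k$ is a uniform vertex and $vu_1$ is a uniform edge.

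For the random matching $H$, define
\[
a_k=\Pr[\,u_1,\dots,u_k\text{ are matched}\mid v\text{ is unmatched}\,]\qquad(0\le k\le d),
\]
so that $a_0=1$. Write $\alpha^M=\alpha_G^M(\lam)$. The probability that $v$ is unmatched is $1-d\alpha^M$. Deleting an edge is a bijection from the matchings that contain it to the matchings that miss both of its ends, so
\[
\alpha^M=\Pr[vu_1\in H]=\lam\Pr[v,u_1\text{ are unmatched}]=\lam(1-d\alpha^M)(1-a_1)\,.
\]
Equivalently,
\begin{equation}\label{eq:a1}
\frac1{\alpha^M}=d+\frac1{\lam(1-a_1)}\,.
\end{equation}
Thus maximizing $\alpha^M$ is the same as minimizing $a_1$.

As an illustration, take $d=2$ and let $z$ be the neighbor of $u_1$ other than $v$. Then
\[
\Pr[v\text{ is unmatched},\ u_1\text{ is matched}]=\lam\Pr[v,u_1,z\text{ are unmatched}]\,.
\]
The paths $vu_1z$ and $u_1vu_2$ have the same distribution, so we may replace $z$ by $u_2$. Inclusion-exclusion now gives $a_1=\lam(1-2a_1+a_2)$. Hence $a_1$ is smallest when $a_2=0$, as it is in $K_{2,2}$. For general $d$ we take the same steps:
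\begin{enumerate}[(i)]
\item Express a lower bound for $a_k$ by adding one edge to the matching.
\item Recenter the resulting path at $v$, obtaining a second difference of the sequence $(a_k)$.
\item Compare with $K_{d,d}$, for which both steps are exact.
\end{enumerate}

Finally we turn to the cases of equality. The components of a graph are independent in both models, so a disjoint union of copies of $K_{d,d}$ has the same occupancy fractions as $K_{d,d}$. To exclude all other graphs we use the following standard observation.

\begin{lemma}\label{lem:structure}
If some component of a $d$-regular graph $G$ is not $K_{d,d}$, then $G$ contains a triangle or an induced path on four vertices. In particular $d\ge2$.
\end{lemma}

\begin{proof}
Suppose $G$ contains neither, and let $xy$ be any edge. The neighborhoods $N(x)$ and $N(y)$ are disjoint. For $x'\in N(x)\setminus\{y\}$ and $y'\in N(y)\setminus\{x\}$, the only possible chord of the path $x'xyy'$ is $x'y'$, so this is an edge. Thus $N(x)$ is completely joined to $N(y)$, and by regularity this copy of $K_{d,d}$ is a component.
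\end{proof}

\section{Proof of Theorem~\ref{thm:ind}}\label{sec:ind}

Put $q=1/(1+\lam)$ and $\alpha=\alpha_G(\lam)$. Given $I\setminus\{x\}$, a vertex $x$ lies outside $I$ with probability $q$ if it has no neighbor in $I$, and with probability $1$ otherwise. Applying this to $v$ gives
\[
\alpha=(1-q)\Pr[u_1,\dots,u_d\notin I]\,.
\]
Applying it to $u_1,\dots,u_{k-1}$ in turn, for each fixed outcome of $(v,u_1,\dots,u_d)$, and then averaging gives
\begin{equation}\label{eq:first}
\Pr[u_1,\dots,u_{k-1}\notin I,\ u_k\in I]\ge q^{k-1}\Pr[u_k\in I]=q^{k-1}\alpha\,.
\end{equation}
Either no $u_k$ lies in $I$ or there is a first one that does. Therefore
\[
1\ge\frac{\alpha}{1-q}+\sum_{k=1}^d q^{k-1}\alpha=\alpha\cdot\frac{2-q^d}{1-q}\,,
\qquad\text{that is,}\qquad
\alpha\le\frac{\lam(1+\lam)^{d-1}}{2(1+\lam)^d-1}\,.
\]
The last expression is $\alpha_{K_{d,d}}(\lam)$, since $P_{K_{d,d}}(\lam)=2(1+\lam)^d-1$.

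If some component is not $K_{d,d}$, Lemma~\ref{lem:structure} provides a triangle $xyz$ or an induced path $xyzw$. Then $\{x\}$ or $\{x,w\}$, respectively, is an independent set containing both $x$ and a neighbor of $z$, so $\Pr[z\notin I,\ x\in I]>q\Pr[x\in I]$. Since $(v,u_1,u_2)=(y,z,x)$ with positive probability, \eqref{eq:first} is strict for $k=2$, and hence so is the bound on $\alpha$. \qed

\section{Proof of Theorem~\ref{thm:match}}\label{sec:match}

We use the probabilities $a_k$ of Section~\ref{sec:method}. For convenience set $a_{d+1}=0$; this term only appears with coefficient zero. Write $(m)_k=m(m-1)\cdots(m-k+1)$, with $(m)_0=1$.

\begin{lemma}\label{lem:main}
For every $d$-regular graph $G$ and $1\le k\le d$,
\begin{equation}\label{eq:main}
a_k\ge\lam(d-k)\,(a_{k-1}-2a_k+a_{k+1})\,.
\end{equation}
If every component of $G$ is $K_{d,d}$, equality holds for all $k$. Otherwise the inequality is strict for $k=2$.
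\end{lemma}

\begin{proof}
For a matching $H$, let $U=U(H)$ be its set of unmatched vertices, and for $x\in U$ let $t_x=|N(x)\cap U|$. Let $\mathcal T_k$ be the set of tuples $(H,x,y_1,\dots,y_k)$ in which $x$ is unmatched and $y_1,\dots,y_k$ are distinct matched neighbors of $x$. Give such a tuple weight $\lam^{|H|}$, and let $W_k$ be the total weight of $\mathcal T_k$. By the definition of $a_k$,
\[
W_k=(d)_k\,W_0\,a_k\,.
\]

Take $(H,x,y_1,\dots,y_{k-1})\in\mathcal T_{k-1}$ and a path $xyz$ in $G[U]$. Adding the edge $yz$ produces
\[
(H\cup\{yz\},x,y_1,\dots,y_{k-1},y)\in\mathcal T_k\,.
\]
This map multiplies weights by $\lam$. It is injective, because $z$ is the partner of $y$ in the new matching. Its image consists of the tuples in which $y_k$ is not matched to one of $y_1,\dots,y_{k-1}$. Given $H$, $x$, and $y$, there are $(d-t_x)_{k-1}$ choices for $y_1,\dots,y_{k-1}$ and $t_y-1$ choices for $z$. With $f(t)=(d-t)_{k-1}$, we obtain
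\begin{equation}\label{eq:add}
W_k\ge\lam\sum_H\lam^{|H|}\sum_{x\in U}\ \sum_{y\in N(x)\cap U}f(t_x)(t_y-1)\,.
\end{equation}

The function $f$ is nonincreasing on $\{0,\dots,d\}$. Pairing the two orientations of each edge of $G[U]$ therefore gives, for every $H$,
\begin{equation}\label{eq:sym}
\sum_{x\in U}\ \sum_{y\in N(x)\cap U}f(t_x)(t_y-t_x)
=\sum_{xy\in E(G[U])}\bigl(f(t_x)-f(t_y)\bigr)(t_y-t_x)\ge0\,.
\end{equation}
So we may replace $t_y$ by $t_x$ in~\eqref{eq:add}:
\[
W_k\ge\lam\sum_H\lam^{|H|}\sum_{x\in U}(d-t_x)_{k-1}\,t_x(t_x-1)\,.
\]
The double sum is the total weight of the tuples $(H,x,y_1,\dots,y_{k+1})$ in which $x$ is unmatched and the $y_i$ are distinct neighbors of $x$, the first $k-1$ matched and the last two unmatched. By inclusion-exclusion on the last two, it equals
\[
W_{k-1}(d-k+1)(d-k)-2W_k(d-k)+W_{k+1}=(d)_{k+1}\,W_0\,(a_{k-1}-2a_k+a_{k+1})\,.
\]
(For $k=d$ there are no such tuples, $W_{d+1}=0$, and both sides vanish.) Dividing by $(d)_kW_0$ proves~\eqref{eq:main}.

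Suppose every component is $K_{d,d}$. There are no triangles, so our injection is onto and \eqref{eq:add} is an equality. A matching leaves equally many vertices unmatched on the two sides of a component, so $t_x=t_y$ on every edge of $G[U]$, and \eqref{eq:sym} is an equality too.

Otherwise, take $k=2$ and apply Lemma~\ref{lem:structure}. If $xyz$ is a triangle, then the tuple $(\{yz\},x,y,z)\in\mathcal T_2$ is not in the image, so \eqref{eq:add} is strict. If $xyzw$ is an induced path, then for $H=\{zw\}$ we have $t_x=d$ and $t_y=d-1$. The edge $xy$ then contributes $1$ to~\eqref{eq:sym}, which is strict for this $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:match}]
Let $c_k=a_k(G)-a_k(K_{d,d})$ and $\mu_k=\lam(d-k)$. Then $c_0=c_{d+1}=0$, and by Lemma~\ref{lem:main},
\begin{equation}\label{eq:c}
c_k\ge\mu_k(c_{k-1}-2c_k+c_{k+1})\qquad(1\le k\le d).
\end{equation}
If the smallest of $c_0,\dots,c_{d+1}$ were negative, it would occur at some $k$ with $1\le k\le d$. The right side of~\eqref{eq:c} would then be nonnegative and the left side negative, which is impossible. So every $c_k$ is nonnegative. In particular $c_1\ge0$, and \eqref{eq:a1} gives $\alpha^M_G(\lam)\le\alpha^M_{K_{d,d}}(\lam)$.

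If some component is not $K_{d,d}$, then $\mu_1>0$ and \eqref{eq:c} is strict for $k=2$. Hence
\[
(1+2\mu_2)c_2>\mu_2(c_1+c_3)\ge0
\qquad\text{and then}\qquad
(1+2\mu_1)c_1\ge\mu_1c_2>0\,.
\]
By~\eqref{eq:a1}, $\alpha^M_G(\lam)<\alpha^M_{K_{d,d}}(\lam)$.
\end{proof}

\section{Conclusions}

The proof of Theorem~\ref{thm:match} needs only two properties of $K_{d,d}$: it has no triangles, and every matching covers equally many vertices on its two sides. It also gives more than the theorem asks for, namely $a_k(G)\ge a_k(K_{d,d})$ for every $k$. In words, given that a random vertex is unmatched, the chance that $k$ distinct random neighbors are all matched is smallest in $K_{d,d}$.

The upper bounds in~\cite{DJPR} for independent sets and matchings of a given size are deduced there from Theorems~\ref{thm:ind} and~\ref{thm:match}, so they too can be proved without linear programming. We have not revisited the separate lower bound in that paper for vertex-transitive bipartite graphs. Exact upper bounds for each given size are known when the number of vertices is a sufficiently large multiple of $2d$~\cite{DJP}. Since \eqref{eq:add} and \eqref{eq:sym} hold for matchings of each size separately, it is natural to ask whether they can help to remove the assumption that the graph is large.

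\end{document}
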